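\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title[Syzygy bundles of powers]{Semistability theorem for syzygy bundles of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

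\begin{abstract}
We prove that if the syzygy bundle of $f_1,\dots,f_m$ is semistable in characteristic zero, then so is that of $f_1^n,\dots,f_m^n$, for a positive density of exponents $n$ and for infinitely many primes $n$. This is the characteristic zero consequence of a positive answer to Miyaoka's problem on Frobenius pullbacks. We also obtain the weak Lefschetz property for Frobenius powers of semistable ideals in three variables.
\end{abstract}

\maketitle

\section{Introduction}

Miyaoka \cite[Problem 5.4]{Mi87} asked whether a semistable vector bundle over a curve in characteristic zero has strongly semistable reduction at a dense set of primes. His question makes a prediction which involves no reduction at all. Let $f_i\in H^0(X,L_i)$, $1\leq i\leq m$, be nonzero sections of line bundles over a variety $X$, without common zero, and put
$$
\Syz(f^n)=\ker\Big(\bigoplus_{i=1}^m L_i^{-n}\xrightarrow{(f_1^n,\dots,f_m^n)}\sO_X\Big).
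$$
Up to a twist, every vector bundle over a smooth projective curve is of the form $\Syz(f)$. Modulo $p$, the Frobenius pullback of $\Syz(f)$ is the reduction of $\Syz(f^p)$. Since semistability is open, a positive answer to Miyaoka's question would force $\Syz(f^p)$ to be semistable in characteristic zero for infinitely many primes $p$. We prove this prediction, in any dimension.

Throughout, $k$ is an algebraically closed field of characteristic zero and $m\geq 2$. The words \emph{almost all} mean all outside a set of integers of natural density zero.

\begin{thm}\label{main thm}
Let $X$ be a smooth projective variety over $k$, let $L$ be an ample line bundle over $X$, and let $f_1,\dots,f_m$ be as above. Assume that $\Syz(f)$ is $\mu_L$-semistable. Then there is an integer $N\geq 1$ such that $\Syz(f^n)$ is $\mu_L$-semistable for almost all $n\equiv 0,1 \pmod N$, and also for infinitely many prime numbers $n\equiv 1\pmod N$.
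\end{thm}

The theorem does not solve Miyaoka's problem itself: we do not show that $\Syz(f^p)$ stays semistable modulo the same prime $p$. It does show that no counterexample can come from the instability of these bundles in characteristic zero. For the problem itself, Brenner \cite{Br05} found semistable syzygy bundles over Fermat curves whose reductions fail to be strongly semistable at infinitely many primes. In dimension at least two, Shepherd-Barron \cite{SB98} and Langer \cite{La26} showed that, in low rank or under a condition on the symmetric square, such a failure on a dense set forces a stable bundle to be projectively flat.

Our method also applies when $\Syz(f)$ is unstable, provided that it is not destabilized by a subfamily of the $f_i$. This gives the second result. Recall that a graded Artinian algebra $A$ has the \emph{weak Lefschetz property} if there is a linear form $\ell$ such that every map $\ell: A_{j-1}\to A_j$ is injective or surjective.

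\begin{thm}\label{lefschetz thm}
Let $f_1,\dots,f_m\in k[x,y,z]$ be nonzero forms of positive degrees $d_1,\dots,d_m$ without common zero in $\PP^2$. For $J\subset\{1,\dots,m\}$, let $d_J$ be the degree of the greatest common divisor of the $f_i$, $i\in J$. Assume that
\begin{equation}\label{gcd inequality}
\frac{d_J-\sum_{i\in J}d_i}{|J|-1}\leq -\frac{d_1+\dots+d_m}{m-1}\qquad\text{whenever } |J|\geq 2 .
\end{equation}
Then there is an integer $N\geq 1$ such that $k[x,y,z]/(f_1^n,\dots,f_m^n)$ has the weak Lefschetz property for almost all multiples $n$ of $N$. The assumption holds if $\Syz(f)$ is semistable, and also if the $f_i$ are pairwise coprime of the same degree.
\end{thm}

Harima-Migliore-Nagel-Watanabe \cite{HMNW} deduced the weak Lefschetz property for $m=3$ from the Grauert-M\"ulich theorem, and Schenck-Seceleanu \cite{SS10} proved it for powers of linear forms. For $m\geq4$ the Grauert-M\"ulich theorem is too weak, and Brenner-Kaid \cite{BK07} showed that semistability does not imply the weak Lefschetz property. The case of four monomials is studied in \cite{MMN,CN21,BV26}. For monomials, \eqref{gcd inequality} is equivalent to semistability \cite{Br08}, and our theorem says that the implication disproved by Brenner-Kaid becomes true after passing to Frobenius powers, for any number of generators. The integer $N$ cannot be omitted (Remark \ref{odd powers}). We do not know whether the exceptional sets in the two theorems are finite.

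The idea of the proofs is to regard $n\mapsto\Syz(f^n)$ as a flow. Over a curve, these bundles carry logarithmic connections, whose semistability confines the flow to a bounded family. One passes from $n$ to $n+1$ by Schlesinger transformations \cite{JM81}, which are algebraic and invertible. A bounded invertible flow has to return to every Zariski neighbourhood of each of its points. This applies to $n=1$, and also to $n=0$, where the bundle is trivial.

Several of the ingredients are known. The filtered spaces below are those of Faltings-W\"ustholz \cite{FW94} and Klyachko \cite{Kl90}. Making a bundle semistable by changing the exponents of a stable connection is the method of Bolibruch for the Riemann-Hilbert problem (see \cite{AB94,EH01}); there one is free to choose the exponents, whereas here they must stay on a given ray. The density argument in Lemma \ref{noetherian} is the one used for the dynamical Mordell-Lang problem in Noetherian spaces \cite{BGT}. It says nothing about prime exponents, since the primes have density zero. To reach them, we put many translates of the exceptional set in general position and apply the Maynard-Tao theorem \cite{Ma15,Ma16}.

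\section{Preliminaries on filtered spaces and logarithmic connections}\label{preliminaries}

Let $C$ be a smooth connected projective curve of genus $g$ over $k$, with function field $K$, and let $D\neq\emptyset$ be a finite set of points of $C$, viewed as a reduced divisor. We write $t$ for a fixed uniformizer at the point $x\in D$ under consideration, and put $\N=\{0,1,2,\dots\}$. Fix an integer $w\geq 1$.

\begin{defn}
A \emph{filtered space} over $(C,D)$ is a finite-dimensional $k$-vector space $V$ equipped, for each $x\in D$, with a filtration
$$
V=F_x^{-w}\supseteq F_x^{-w+1}\supseteq\dots\supseteq F_x^{w}\supseteq F_x^{w+1}=0.
$$
Its degree is $\deg V=\sum_{x,j}j\dim(F^j_x/F_x^{j+1})$ and its slope is $\mu(V)=\deg V/\dim V$. Subspaces and quotients carry the induced filtrations. We call $V$ \emph{semistable} if $\mu(W)\leq\mu(V)$ for every subspace $W\neq 0$.
\end{defn}

The degree is additive in exact sequences. Hence $V$ has a Harder-Narasimhan filtration, whose first step contains every subspace of maximal slope \cite{FW94}.

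A \emph{weight system} is a collection of integers $\alpha=(\alpha_{x,j})$, for $x\in D$ and $-w\leq j\leq w$, which is nondecreasing in $j$. It defines a vector bundle $E_\alpha(V)\subset V\otimes K$, equal to $V\otimes\sO_C$ outside $D$, with stalk $\sum_j F_x^j\otimes t^{-\alpha_{x,j}}\sO_{C,x}$ at $x\in D$. If $V=\bigoplus_jV_j$ is a grading with $F^j_x=\bigoplus_{i\geq j}V_i$, then
\begin{equation}\label{local form}
E_\alpha(V)_x=\bigoplus_j V_j\otimes t^{-\alpha_{x,j}}\sO_{C,x}.
\end{equation}
For $n\in\N$, we write $E_n(V)$ for the bundle attached to $\alpha_{x,j}=nj$. Thus $\deg E_n(V)=n\deg V$, and $E_0(V)$ is trivial. The grading can be chosen compatibly with a given subspace $W$. Therefore $E_n(W)$ is a subbundle of $E_n(V)$, with quotient $E_n(V/W)$.

\begin{examp}\label{example}
\begin{itemize}
\item[(a)] Syzygy bundles. Let $f_i\in H^0(C,L_i)$ be as in \S1, and let $D$ contain their zeros. Give the $i$-th basis vector of $k^m$ the weight $-\ord_x f_i$ at $x$, with $w$ large enough. Multiplication by $f_i^n$ identifies $L_i^{-n}$ with an ideal sheaf, and so identifies $\bigoplus_iL_i^{-n}$ with $E_n(k^m)$. The map to $\sO_C$ becomes the sum of the coordinates. Hence
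$$
\Syz(f^n)\cong E_n(V),\qquad V=\{(a_i)\in k^m : \textstyle\sum_i a_i=0\}.
$$
\item[(b)] Toric bundles. Let $\sE$ be an equivariant vector bundle over a toric variety $Y$ with torus $T$. For $n\geq1$, let $[n]:Y\to Y$ extend the $n$-th power map of $T$. Let $\varphi:C\to Y$ be a morphism with $\varphi(C-D)\subset T$, and let $V$ be the fibre of $\sE$ at $1\in T$, so that $\sE|_T=V\otimes\sO_T$. Over an invariant affine open set containing $\varphi(x)$, the bundle $\sE$ has a basis $\chi_lv_l$, where the $\chi_l$ are characters and the $v_l$ form a basis of $V$ \cite{Kl90}. Give $v_l$ the weight $-\ord_x\varphi^*\chi_l$ at $x$. Then $\varphi^*[n]^*\sE\cong E_n(V)$.
\end{itemize}
\end{examp}

By \eqref{local form}, the operator $\nabla=\mathrm{id}\otimes d$ is a connection on $E_\alpha(V)$ with logarithmic poles along $D$. It yields the following bound, by the argument used for Frobenius pullbacks in \cite{SB98}.

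\begin{lem}\label{slope gap}
If $V$ is semistable of dimension $r$, then for all $n\in\N$,
$$
\mu_{\max}(E_n(V))-\mu_{\min}(E_n(V))\leq (r-1)\max(0,2g-2+|D|).
$$
\end{lem}

\begin{proof}
Put $E=E_n(V)$. A $\nabla$-invariant $K$-subspace of $V\otimes K$ is of the form $W\otimes K$ with $W\subset V$. Indeed, the derivatives of its reduced echelon basis lie in the subspace and have zero pivot entries, so they vanish. Hence every $\nabla$-invariant subbundle of $E$ is some $E_n(W)$, and has slope at most $\mu(E)$.

Let $0\neq A\neq E$ be a step of the Harder-Narasimhan filtration of $E$. As $\mu(A)>\mu(E)$, it is not $\nabla$-invariant. So the $\sO_C$-linear map $A\to (E/A)\otimes\Omega_C(D)$ induced by $\nabla$ is nonzero, and
$$
\mu_{\min}(A)\leq\mu_{\max}(E/A)+2g-2+|D|.
$$
Summing over the steps gives the lemma.
\end{proof}

We now put these objects in families. By a \emph{parameter space} we mean a reduced scheme of finite type over $k$. Its points will always be closed points.

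\begin{defn}
A \emph{flagged connection} $\bE=(E,\nabla,G,\lambda)$ over a parameter space $S$ consists of
\begin{itemize}
\item[(a)] a vector bundle $E$ over $C\times S$ with an $\sO_S$-linear connection $\nabla:E\to E\otimes\Omega_C(D)$;
\item[(b)] for $x\in D$, a filtration $E|_{x\times S}=G_x^{-w}\supseteq\dots\supseteq G_x^{w+1}=0$ by subbundles;
\item[(c)] functions $\lambda_{x,j}\in\sO(S)$, $-w\leq j\leq w$, such that $(\Res_x\nabla-\lambda_{x,j})G^j_x\subset G_x^{j+1}$.
\end{itemize}
The function $\lambda_{x,j}$ is part of the data even when $G^j_x=G^{j+1}_x$.
\end{defn}

For a divisor $H=\sum_{x\in D}h_xx$, the twist $\bE(H)$ is again a flagged connection, with $\lambda_{x,j}$ replaced by $\lambda_{x,j}-h_x$. The bundle $E_\alpha(V)$ underlies a flagged connection $\bE_\alpha$ over $k$: one takes for $G^j_x$ the fibre at $x$ of the subbundle $E_\alpha(F_x^j)$, and $\lambda_{x,j}=-\alpha_{x,j}$. In particular, we have $\bE_n$ for $n\in\N$. Note that $\bE_0$ is a trivial connection, which remembers the filtrations only through its flags.

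\begin{lem}\label{schlesinger}
Fix $x\in D$ and $-w<j\leq w$. For a weight system $\alpha$, let $\alpha'$ be obtained by adding $1$ to $\alpha_{x,l}$ for all $l\geq j$. To a flagged connection $\bE$ over $S$ one can attach flagged connections $T^+\bE$ and $T^-\bE$, over the respective open sets
\begin{align*}
S^+&=\{\lambda_{x,i}\neq\lambda_{x,l}-1\ \text{ for all } i<j\leq l\},\\
S^-&=\{\lambda_{x,i}\neq\lambda_{x,l}\ \text{ for all } i<j\leq l\},
\end{align*}
compatibly with twists and with restriction to points. Moreover, $T^+\bE_\alpha$ and $T^-\bE_{\alpha'}$ are defined, and are isomorphic to $\bE_{\alpha'}$ and $\bE_\alpha$ respectively.
\end{lem}

\begin{proof}
We drop $x$ from the notation and put $\bar E=E|_{x\times S}$. Let $E'\subset E(x)$ be the subsheaf of sections $s$ such that the value of $ts$ along $x\times S$ lies in $G^j$. It is a vector bundle, and $\nabla$ is logarithmic on it because the residue preserves $G^j$. There is an exact sequence of vector bundles over $S$
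$$
0\longrightarrow E/tE'\longrightarrow E'/tE'\longrightarrow E'/E\longrightarrow 0,
$$
compatible with the residue. The left term is $\bar E/G^j$ with its old residue. Multiplication by $t$ identifies the right term with $G^j$, on which the residue is the old one minus $1$. So the residues on the two terms are annihilated by
$$
P(u)=\prod_{i<j}(u-\lambda_i)\quad\text{and}\quad Q(u)=\prod_{l\geq j}(u-\lambda_l+1)
$$
respectively. The resultant of $P$ and $Q$ is a unit on $S^+$. There the kernels of $P(\Res\nabla)$ and $Q(\Res\nabla)$ give a canonical decomposition
$$
E'/tE'=(\bar E/G^j)\oplus G^j.
$$
Define the new flag by $0\oplus G^l$ for $l\geq j$ and by $(G^i/G^j)\oplus G^j$ for $i<j$, and subtract $1$ from $\lambda_l$ for $l\geq j$. This is $T^+\bE$.

Over $S^-$ we have in the same way $\bar E=G^j\oplus\ker P(\Res\nabla)$. Let $E''\subset E$ be the subsheaf of sections whose value lies in the second summand. It is again a vector bundle with a logarithmic connection. In the exact sequence
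$$
0\longrightarrow tE/tE''\longrightarrow E''/tE''\longrightarrow E''/tE\longrightarrow 0,
$$
the left term is $G^j$ with the old residue plus $1$, and the right term is $\bar E/G^j$ with the old residue. Define the new flag by $G^l\subset G^j$ for $l\geq j$ and by the preimage of $G^i/G^j$ for $i<j$, and add $1$ to $\lambda_l$ for $l\geq j$. This is $T^-\bE$.

All sheaves above are flat over $S$, so both constructions commute with restriction to points. They clearly commute with twists. Finally, $\alpha_{x,i}<\alpha_{x,l}+1$ for $i<j\leq l$, so $T^+\bE_\alpha$ and $T^-\bE_{\alpha'}$ are defined. The residues are diagonal in the decomposition \eqref{local form}, from which one reads off the two isomorphisms.
\end{proof}

Apply $T^+$ once for each pair $(x,j)$, in a fixed order, and then twist by $-wD$. The resulting operation $\Phi$ adds $j$ to $\alpha_{x,j}$. Let $\Psi$ be the twist by $wD$, followed by the operations $T^-$ in the reverse order. For a family over $S$, each of $\Phi$ and $\Psi$ is defined over an open subset of $S$, and whether a point lies in this subset depends only on the fibre at that point. By the lemma,
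\begin{equation}\label{flow}
\Phi\bE_n\cong\bE_{n+1},\qquad \Psi\bE_{n+1}\cong\bE_n\qquad(n\in\N).
\end{equation}

\section{Recurrence theorem}\label{recurrence}

In this section, $V$ is a semistable filtered space of dimension $r$ over $(C,D)$, and $H\neq0$ is an effective divisor supported on $D$. A property of vector bundles over $C$ is called \emph{$H$-open} if it is open in families and is unchanged by tensoring with $\sO_C(\pm H)$. Semistability is an example \cite[Proposition 2.3.1]{HL10}. We shall prove the following theorem.

\begin{thm}\label{recurrence thm}
There is an integer $N\geq1$, depending only on $V$ and $H$, such that the following holds for every $H$-open property $\sP$ and every $n_0\in\N$. If $E_{n_0}(V)$ has $\sP$, then $E_n(V)$ has $\sP$ for almost all $n\equiv n_0\pmod N$. If moreover $n_0$ is coprime to $N$, then $E_p(V)$ has $\sP$ for infinitely many primes $p\equiv n_0\pmod N$.
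\end{thm}

We first transfer the Zariski topology to the set of exponents. For a flagged connection $\bE$ over $S$ and a subset $Z\subset\N$, put
$$
S_Z=\{s\in S: \bE_s\cong\bE_n(aH)\text{ for some } n\in Z,\ a\in\Z\}.
$$
The integer $n$ is determined by $s$, since it is the value at $s$ of the function $\lambda_{x,0}-\lambda_{x,1}$, for any $x\in D$. So there is a map $S_\N\to\N$. We give $S_\N$ the topology induced from $S$, and call $Z$ \emph{closed} if $S_Z$ is closed in $S_\N$ for every $(S,\bE)$. This is a topology on $\N$, and all the maps $S_\N\to\N$ are continuous.

\begin{prop}\label{topology}
This topology has the following properties.
\begin{enumerate}
\item Points are closed. If $\sP$ is $H$-open, the set of $n$ such that $E_n(V)$ does not have $\sP$ is closed.
\item The map $n\mapsto n+1$ is a homeomorphism of $\N$ onto $\N-\{0\}$.
\item There is a flagged connection over a parameter space $Y$ such that $Y_\N\to\N$ is surjective. In particular, $\N$ is Noetherian.
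\end{enumerate}
\end{prop}

\begin{proof}
(1) The set $S_{\{n\}}$ is cut out in $S_\N$ by the equation $\lambda_{x,0}-\lambda_{x,1}=n$. The second assertion follows from the definition of an $H$-open property.

(2) Let $Z$ be closed and let $\bE$ be a flagged connection over $S$. By \eqref{flow}, $\Phi\bE$ is defined over an open set $U\supset S_\N$. Forming $U_Z$ and $U_\N$ with respect to $\Phi\bE$, we have $S_\N\subset U_\N$ and
$$
S_{\{n\,:\,n+1\in Z\}}=S_\N\cap U_Z.
$$
This set is closed in $S_\N$, so the shift is continuous. Likewise $\Psi\bE$ is defined over an open set $U'\supset S_{\N-\{0\}}$, and $S_{Z+1}=S_{\N-\{0\}}\cap U'_Z$ is closed in $S_{\N-\{0\}}$. By (1), the latter set is open in $S_\N$. Hence $(Z+1)\cup\{0\}$ is closed, which proves that the inverse of the shift is continuous.

(3) Choose $a_n\in\Z$ with $0\leq\deg E_n(V)(a_nH)<r\deg H$. By Lemma \ref{slope gap}, the slopes $\mu_{\max}$ and $\mu_{\min}$ of these bundles are bounded. After one fixed further twist they are all globally generated with vanishing $H^1$, so they occur in finitely many Quot schemes. Thus they are fibres of a vector bundle $E$ over $C\times S_0$, with $S_0$ of finite type. Logarithmic connections are the splittings of the logarithmic first jet sequence of $E$, and these are parametrized by an affine scheme of finite type over $S_0$ \cite[7.7.8]{EGA}. The flags are parametrized by flag bundles, and the $\lambda_{x,j}$ by an affine space. The conditions on the residues are closed. Let $Y$ be the resulting scheme with its reduced structure. Then $Y_\N$ is a Noetherian space which maps continuously onto $\N$.
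\end{proof}

By a \emph{class modulo $N$} we mean a set $a+N\N$ with $0\leq a<N$. For $B\subset\N$ and $h\in\N$, we write $B-h=\{n\in\N:n+h\in B\}$.

\begin{lem}\label{noetherian}
There is an integer $N\geq 1$ with the following property. For every closed set $Z\subset\N$ and every class $A$ modulo $N$, either $A\subset Z$ or $A\cap Z$ has density zero.
\end{lem}

\begin{proof}
We first claim that for any progression $B=b+h\N$ with $h\geq1$, the subset $B-\{b\}$ is dense in $B$. Otherwise $\{b\}$ is open in $B$. Translation by $jh$ is a homeomorphism of $B$ onto $B+jh$, which is open in $B$ because its complement is finite. So every point of $B$ is open in $B$. This is impossible for an infinite Noetherian space. By iteration, $B+jh$ is dense in $B$ for all $j\geq0$.

Choose $N$ such that the closure of $N\N$ is minimal among the closures of the sets $h\N$, $h\geq 1$. Then $h\N$ is dense in $N\N$ for every positive multiple $h$ of $N$. Let $A$ be a class modulo $N$ and let $b\in A$. By translation, $b+h\N$ is dense in $b+N\N$, which is dense in $A$ by the claim. Thus every infinite arithmetic progression contained in $A$ is dense in $A$.

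Suppose now that $A\cap Z$ has positive upper density. Choose $B\subset A\cap Z$ minimal among the subsets which are closed in $A$ and have positive upper density, and call its upper density $\delta$. For some $h\geq1$, the set $B\cap(B-h)$ has positive upper density. Indeed, otherwise the sets $B-1,\dots,B-q$ would meet pairwise in sets of density zero, giving $q\delta\leq1$ for all $q$. As $B\subset A$, this $h$ is a multiple of $N$. So $B\cap (B-h)$ is closed in $A$, and equals $B$ by minimality. It follows that $B+h\subset B$, so $B$ contains an infinite arithmetic progression. Hence $B$ is dense in $A$, and $A=B\subset Z$.
\end{proof}

For prime exponents we need more than density zero. Fix $N$ as in Lemma \ref{noetherian} and $Y$ as in Proposition \ref{topology}, and put $d=\dim Y$.

\begin{lem}\label{general position}
Let $Z$ be closed, and let $A$ be a class modulo $N$ which is not contained in $Z$. For every $q\geq 1$ and every positive multiple $M$ of $N$, there are multiples $0<h_1<\dots<h_q$ of $M$ such that, for each $n\in A$, at most $d$ of the numbers $n+h_1,\dots,n+h_q$ lie in $Z$.
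\end{lem}

\begin{proof}
For $I\subset\{1,\dots,q\}$, let $Y(I)$ be the preimage in $Y_A$ of $\bigcap_{i\in I}(Z-h_i)$, with $Y(\emptyset)=Y_A$. It is closed in $Y_A$. We choose the $h_i$ successively so that
\begin{equation}\label{dimension drop}
\dim Y(I)\leq d-|I|\quad\text{for all } I,
\end{equation}
where $\dim$ is the Krull dimension and a space of negative dimension is empty. For $I=\emptyset$ this holds because $Y_A$ is a subspace of $Y$.

Suppose that $h_1,\dots,h_{j-1}$ have been chosen. Pick a point on each irreducible component of each $Y(I)$ with $I\subset\{1,\dots,j-1\}$, and let $n_1,\dots,n_c\in A$ be the images of these points. Since $A\cap Z$ has density zero, there is an arbitrarily large multiple $h_j$ of $M$ with $n_l+h_j\notin Z$ for all $l$. Then $Y(I\cup\{j\})$ is a closed subset of $Y(I)$ which contains none of its components. This gives \eqref{dimension drop}.

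In particular $Y(I)$ is empty for $|I|=d+1$. As $Y_A\to A$ is surjective, the lemma follows.
\end{proof}

We use the Maynard-Tao theorem in the following form (\cite{Ma15,Ma16}; see \cite{BFT} for this statement). Call distinct linear polynomials $Nu+b_1,\dots,Nu+b_q$ with integer coefficients \emph{admissible} if no prime divides their product for all $u\in\Z$. For every $d$ there is a $q$ such that, for any $q$ admissible linear polynomials of this form, at least $d+1$ of them take prime values simultaneously, for infinitely many $u\in\N$.

We can now prove Theorem \ref{recurrence thm}.

\begin{proof}
Let $Z$ be the set of $n$ such that $E_n(V)$ does not have $\sP$, and let $A$ be the class of $n_0$ modulo $N$. Then $Z$ is closed and does not contain $A$. By Lemma \ref{noetherian}, $A\cap Z$ has density zero.

Assume that $n_0$ is coprime to $N$. Take $q$ as in the Maynard-Tao theorem for $d=\dim Y$, and apply Lemma \ref{general position} with $M=N\cdot q!$. The polynomials $Nu+n_0+h_i$ are admissible. Indeed, a prime dividing $N$ divides none of their values. Modulo any other prime $p$, their product has one root if $p\leq q$, and at most $q$ roots if $p>q$. So there are infinitely many $n\in A$ such that at least $d+1$ of the numbers $n+h_i$ are prime. At most $d$ of these lie in $Z$. Hence $A$ contains arbitrarily large primes outside $Z$.
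\end{proof}

\section{Semistability theorem}\label{applications}

Two lemmas prepare the proofs of the main results. The first is the case $n_0=0$ of the recurrence theorem, for a filtered space which need not be semistable.

\begin{lem}\label{multiples}
Let $V$ be a filtered space over $(C,D)$, with Harder-Narasimhan filtration $V_\bullet$. There is an integer $N\geq1$ such that, for almost all positive multiples $n$ of $N$, the Harder-Narasimhan filtration of $E_n(V)$ is $E_n(V_\bullet)$.
\end{lem}

\begin{proof}
Let $W$ be a graded piece of $V_\bullet$. It is semistable, and so is the trivial bundle $E_0(W)$. By Theorem \ref{recurrence thm}, $E_n(W)$ is semistable for almost all multiples $n$ of some integer $N_W$. Its slope is $n\mu(W)$. Take for $N$ a common multiple of the $N_W$.
\end{proof}

The second lemma is the analogue, for arbitrary sections, of Brenner's criterion for monomials \cite{Br08}.

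\begin{lem}\label{criterion}
Let $V\subset k^m$ be the filtered space of Example \ref{example}(a). For $J\subset\{1,\dots,m\}$, put $V_J=V\cap k^J$. Then $V$ is semistable if and only if $\mu(V_J)\leq\mu(V)$ whenever $|J|\geq2$. Moreover,
\begin{equation}\label{degree of VJ}
\deg V_J=\sum_{x\in D}\min_{i\in J}\ord_xf_i-\sum_{i\in J}\deg L_i .
\end{equation}
\end{lem}

\begin{proof}
The bundle $E_1(V_J)$ is the kernel of the surjection from $\bigoplus_{i\in J}L_i^{-1}$ onto the ideal sheaf generated by the $f_i$, $i\in J$. This gives \eqref{degree of VJ}.

Let $W$ be the first step of the Harder-Narasimhan filtration of $V$. View $k^m$ as an algebra under coordinatewise multiplication, and let $W^\perp\subset k^m$ be the orthogonal space for the standard pairing. It contains the unit $(1,\dots,1)$, so its invertible elements are dense in it. If $c\in W^\perp$ is invertible, then multiplication by $c$ preserves all the filtrations of $k^m$ and maps $W$ into $V$. So $cW$ is a subspace of $V$ of maximal slope, and $cW\subset W$. By density, this inclusion holds for all $c\in W^\perp$. Therefore $W^\perp$ is a subalgebra of $k^m$. It consists of the functions which are constant on the blocks $J_1,\dots,J_b$ of some partition of $\{1,\dots,m\}$. It follows that $W=\bigoplus_lV_{J_l}$ as a filtered space, and one of the nonzero summands has maximal slope.
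\end{proof}

Now we prove Theorems \ref{main thm} and \ref{lefschetz thm}.

\begin{proof}
The first two steps treat Theorem \ref{main thm}, and the last two treat Theorem \ref{lefschetz thm}.

{\itshape Step 1.} Assume that $X=C$ is a curve, and write $\Syz(f^n)=E_n(V)$ as in Example \ref{example}(a). Every subspace $W\subset V$ gives a subbundle $E_1(W)\subset E_1(V)$ of slope $\mu(W)$. So the semistability of $\Syz(f)$ implies that of $V$. Both $E_0(V)$ and $E_1(V)$ are semistable, and the assertion follows from Theorem \ref{recurrence thm} with $n_0=0$ and $n_0=1$.

{\itshape Step 2.} Let $\dim X\geq2$. By the theorem of Mehta-Ramanathan \cite{MR82}, the restriction of $\Syz(f)$ to a general complete intersection curve $C$ of sufficiently high multiples of $L$ is semistable. We may assume that no $f_i$ vanishes identically on $C$. As the $f_i$ have no common zero, $\Syz(f^n)|_C$ is the syzygy bundle of the $f_i^n|_C$. By Step 1, it is semistable for the required exponents $n$. For each such $n$, openness shows that $\Syz(f^n)$ is semistable on a general curve of the same family. A destabilizing subsheaf over $X$ would restrict to a destabilizing subsheaf on such a curve. So $\Syz(f^n)$ is $\mu_L$-semistable, and Theorem \ref{main thm} is proved.

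{\itshape Step 3.} We turn to the setting of Theorem \ref{lefschetz thm}. The left side of \eqref{gcd inequality} is the slope of the subsheaf of $\Syz(f)$ formed by the syzygies among the $f_i$, $i\in J$, and the right side is the slope of $\Syz(f)$. So \eqref{gcd inequality} holds if $\Syz(f)$ is semistable. For pairwise coprime forms of equal degree, it reads $|J|/(|J|-1)\geq m/(m-1)$, which is true.

Assume \eqref{gcd inequality}. For each $J$, the forms $f_i$, $i\in J$, divided by their greatest common divisor, have finitely many common zeros. Choose a line $C=\{\ell=0\}$ which avoids all these points and on which no $f_i$ vanishes identically. Let $V$ be the filtered space of the $f_i|_C$. By \eqref{degree of VJ}, $\deg V_J=d_J-\sum_{i\in J}d_i$, so $V$ is semistable by Lemma \ref{criterion}. By Lemma \ref{multiples}, for almost all multiples $n$ of some $N$, the bundle $E=\Syz(f^n)$ over $\PP^2$ satisfies
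$$
E|_C\cong\sO_C(a)^{\oplus(m-1)}
$$
for some $a\in\Z$.

{\itshape Step 4.} We conclude as in \cite{HMNW,BK07}. Line bundles over $\PP^2$ have no $H^1$, so $k[x,y,z]/(f_1^n,\dots,f_m^n)\cong\bigoplus_jH^1(\PP^2,E(j))$ as graded modules. Consider the exact sequence
$$
H^0(E|_C(j))\longrightarrow H^1(E(j-1))\stackrel{\ell}{\longrightarrow}H^1(E(j))\longrightarrow H^1(E|_C(j)).
$$
For $n$ as in Step 3 and any $j$, one of the two outer terms vanishes. So $\ell$ has maximal rank in every degree, and Theorem \ref{lefschetz thm} is proved.
\end{proof}

\begin{rem}\label{odd powers}
The forms $x^3,y^3,z^3,xyz$ of \cite{BK07} satisfy \eqref{gcd inequality}, but
$$
A=k[x,y,z]/(x^{3n},y^{3n},z^{3n},x^ny^nz^n)
$$
fails the weak Lefschetz property for every odd $n$ (compare \cite{MMN}). To see this, rescale the variables so that the general linear form is $x+y+z$, which is invariant under the exchange of $x$ and $y$. There are no syzygies in degrees below $5n$, so a count of monomials gives $\dim A_{4n-2}=\dim A_{4n-1}$. For odd $n$, counting the monomials $x^ay^az^c$ shows that the exchange has trace $n+1$ on the first space and $n-1$ on the second. So multiplication by $x+y+z$ is not bijective.
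\end{rem}

We end with two further consequences. The first removes the error term from the Grauert-M\"ulich theorem for pullbacks of toric bundles.

\begin{cor}\label{toric}
A torus-equivariant vector bundle $\sE$ over $\PP^s$ is slope semistable if and only if, for some $n\geq 1$, the restriction of $[n]^*\sE$ to a general line is a direct sum of copies of one line bundle. In that case this holds for almost all multiples $n$ of some integer $N$.
\end{cor}

\begin{proof}
A destabilizing subsheaf of $\sE$ would destabilize $[n]^*\sE$ on a general line. Conversely, let $\sE$ be semistable. Take a line $C$ which avoids the torus orbits of codimension at least two, and let $V$ be the filtered space of Example \ref{example}(b). A subspace $W\subset V$ determines a saturated equivariant subsheaf of $\sE$. This subsheaf is a subbundle outside the orbits just mentioned, so it restricts to $E_1(W)$ on $C$ and has slope $\mu(W)$. Hence $V$ is semistable. Now apply Lemma \ref{multiples} and the openness of semistability.
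\end{proof}

The second is a characteristic zero counterpart of Brenner's theorem on the Hilbert-Kunz function in graded dimension two \cite{Br07}.

\begin{cor}\label{hilbert kunz}
Let $R$ be a normal standard graded two-dimensional domain over $k$, and let $\delta$ be the degree of $C=\mathrm{Proj}\,R$. Let $f_1,\dots,f_m$ be nonzero homogeneous elements of degrees $d_i$ which generate an $R_+$-primary ideal. Let $W_1,\dots,W_b$ be the Harder-Narasimhan graded pieces of their filtered space $V$. Then
$$
\dim_kR/(f_1^n,\dots,f_m^n)=\frac{n^2}{2\delta}\Big(\sum_l\mu(W_l)^2\dim W_l-\delta^2\sum_id_i^2\Big)+c(n),
$$
where $c$ is bounded and agrees with a periodic function for almost all $n$.
\end{cor}

\begin{proof}
Let $H$ be a hyperplane section of $C$, and add its support to $D$, with weight zero at the new points. For a vector bundle $E$ over $C$, the number
$$
\epsilon(E)=\sum_{j\leq M}h^0(E(jH))-\frac{\rk(E)}{2\delta}\Big(\mu(E)+\delta\big(M+\tfrac12\big)+1-g\Big)^2
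$$
is independent of $M\gg0$, by Riemann-Roch. It is unchanged by twisting with $H$ and is upper semicontinuous in families. So $\epsilon(E)\leq e$ is an $H$-open property for every real $e$. By Proposition \ref{topology}(3), $\epsilon(E_n(W_l))$ takes finitely many values. By Theorem \ref{recurrence thm}, on each class modulo a suitable $N$ it equals its minimum for almost all $n$.

For large $n$, Lemma \ref{slope gap} shows that the slopes of $E_n(W_l)$ and $E_n(W_{l'})$ are more than $2g-2$ apart for $l\neq l'$. Hence $E_n(V)\cong\bigoplus_lE_n(W_l)$. As $R$ is normal, the dimension to be computed is
$$
\sum_{j}\Big(h^0(\sO_C(jH))-\sum_ih^0(\sO_C((j-nd_i)H))+h^0(E_n(V)(jH))\Big).
$$
Express each partial sum by means of $\epsilon$ and expand the squares. The terms which are linear in the rank and the degree cancel. What remains is the asserted formula, with $c(n)=\sum_l\epsilon(E_n(W_l))-(m-1)\epsilon(\sO_C)$ for large $n$.
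\end{proof}

\end{document}
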